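\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maindefinition}{Definition}
\renewcommand{\themaindefinition}{\Alph{maindefinition}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}

\title{Field Theories with Finitely Many Local Operators\\ are Topological up to a Classical Action}
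\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every smooth functorial field theory of dimension $d\geq 2$ with a finite-dimensional space of local operators is a topological field theory, twisted by a local action functional and by a characteristic form of degree $d+1$. The theory may depend on a Riemannian metric, a gauge field and a map to a target manifold. It is not assumed to be unitary, invertible or extended. If the vacuum is unique, the gravitational and gauge terms of the form have rational coefficients. We give applications to field theories over a manifold, for which thin homotopy invariance turns out to be automatic, and to invertible field theories.

\medskip\noindent\textbf{MSC 2020}: Primary 57R56, Secondary 53C08, 58A20, 81T50
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

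This article is about the relation between functorial field theories and classical geometry. The basic example is transgression. A gerbe with connection over a manifold $M$ determines a line bundle over the loop space $LM$, and surface holonomy makes this bundle the state space of a two-dimensional field theory over $M$ \cite{Bry93,Seg01,BTW04,BW21}. The process can be inverted. Waldorf reconstructs the gerbe from the bundle and its fusion product \cite{Wal16}, and Bunke, Turner and Willerton reconstruct it from the field theory \cite{BTW04}. Both theorems concern one-dimensional state spaces. Both also assume that holonomy is unchanged by homotopies of rank two; in \cite{Wal16} this is part of the requirement that the connection be \emph{superficial}.

One would like to know which field theories are of classical origin, in every dimension and without such assumptions. Physics suggests an answer: a theory without local degrees of freedom should be topological, up to a classical background action. This principle underlies the description of gapped phases by topological field theories, see \cite[Section 5]{FH21}. To our knowledge it has not been derived from the axioms of a field theory. The following is known.
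\begin{enumerate}[(i)]
\item In dimension one the principle fails. Smooth theories over $M$ are vector bundles with arbitrary, in general non-abelian, connections \cite{BEP23,LS21}.
\item If homotopy invariance is assumed, one obtains Turaev's homotopy quantum field theories \cite{Tur10}. For $d=2$ and simply connected targets they are classified in \cite{BT00}.
\item Unitary invertible topological theories are classified by bordism invariants \cite{FH21,Yon19}. For invertible theories that depend on the geometry, Yamashita and Yonekura \cite{YY23} start from the postulate that a characteristic form governs the partition function.
\item For fully extended theories, Grady and Pavlov give a homotopy-theoretic description \cite{GP21}, which Grady uses to compute deformation classes of invertible theories \cite{Gra23}.
\end{enumerate}

We prove the principle in every dimension $d\geq 2$, for non-extended theories, from one hypothesis: the space of local operators is finite-dimensional. The precise statement is Theorem \ref{th:main}.

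The proof has three steps. First, the local operators form a commutative algebra, and a change of the fields inside a ball acts by inserting one of them. This makes precise the physicists' remark that the stress tensor of such a theory is a classical quantity; see \cite{KS21} for local operators in Segal's framework. Second, the axioms provide no regularity for this stress tensor, and it can be a genuine distribution. Rescaling the metric shows that it is the variation of a local action, up to a smooth scale-invariant term. Third, that term is identified by Gelfand--Fuks cohomology. This last step extends Anderson's theorem on natural variational principles for metrics \cite{And84}, and it has a counterpart in BRST theory \cite{BBH95}.

We do not classify the topological theories that remain. We also do not treat massive theories with infinitely many local operators: our results apply to the infrared limit of such a theory only if that limit exists and satisfies our hypothesis.

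\section{Results of this Article}

\subsection{Main Theorem}

We fix $d\geq 2$, a connected smooth manifold $M$ and a compact Lie group $G$, and we put $K:=\SO(d)\times G$. A \emph{field} on an oriented $d$-manifold is a tuple $\Phi=(g,P,\nabla,\phi)$ of a Riemannian metric, a principal $G$-bundle with connection, and a smooth map to $M$. A \emph{field theory} $Z$ assigns Hilbert spaces $Z(Y)$ to closed hypersurfaces and amplitudes $Z(X,\Phi)$ to bordisms, smoothly and compatibly with gluing (Definition \ref{def:theory}).

\begin{maindefinition}
A field theory is \emph{finite} if $Z(\partial B)$ is non-zero and finite-dimensional for every $d$-ball $B$ with a field.
\end{maindefinition}

The space of local operators at a point is the inverse limit of the spaces $Z(\partial B)$ over the balls around it. By the Mittag-Leffler theorem it has dense image in each $Z(\partial B)$. So a non-zero theory is finite precisely if it has finitely many local operators.

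These operators form a local system $\A$ of commutative algebras over $M$, with an action of $\pi_0G$. Inserting a product $r$ of local operators into a bordism gives an amplitude $Z(X,\Phi)[r]$. The theory has a \emph{unique vacuum} if $\A=\C$, and then insertion is multiplication by a number.

Two kinds of classical data appear. A \emph{local action} $L$ assigns to each field an $\A$-valued distributional density, locally, naturally and smoothly. It can be used to twist a theory $Z$ into a theory $e^LZ$, by inserting $\exp\int_XL$. A \emph{characteristic form} is an element of the complex
\[
\mathcal{C}:=\big(\mathrm{Sym}(\mathfrak{k}^*)\otimes\Omega(M;\A)\big)^K ,
\]
where $\mathfrak{k}^*$ has degree two. The cohomology of $\mathcal C$ is $H^*(BK\times M;\A)$. By Chern--Weil theory, $\omega\in\mathcal C$ and a path of fields $\Phi_t$ on $X$ determine a form on $[0,1]\times X$, again denoted by $\omega$.

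\begin{maindefinition}
Let $\omega\in\mathcal{C}^{d+1}$ be closed. A finite theory $Z$ is \emph{topological with anomaly $\omega$} if
\begin{equation}\label{eq:anomaly}
Z(X,\Phi_1)[r]=Z(X,\Phi_0)\Big[r\cdot\exp\int_{[0,1]\times X}\omega\Big]
\end{equation}
for all bordisms $X$, all $r$, and all paths of fields that are constant near $\partial X$.
\end{maindefinition}

For $\omega=0$ the amplitudes depend only on the bundle and on the homotopy class of $\phi$; this is a homotopy quantum field theory. In general one has a representation of a central extension of the homotopy bordism category. The model is quantum Chern--Simons theory in its metric-dependent form \cite{Wit89}, where $\omega$ is a multiple of the first Pontryagin form.

\begin{maintheorem}\label{th:main}
Let $Z$ be a finite field theory of dimension $d\geq 2$.
\begin{enumerate}[(i)]
\item All state spaces of $Z$ are finite-dimensional.
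\item There are a local action $L$, a closed characteristic form $\omega$ of degree $d+1$, and a theory $Z'$ that is topological with anomaly $\omega$, such that
\[
Z\cong e^LZ'.
\]
\item The class $[\omega]\in H^{d+1}(BK\times M;\A)$ depends only on $Z$, and every form in this class can be used in (ii). In particular, $Z$ is a homotopy quantum field theory twisted by a local action if and only if $[\omega]=0$.
\end{enumerate}
\end{maintheorem}

The proof is completed in Section \ref{sec:proof}. It applies without change to spin manifolds and $\Z/2$-graded state spaces, if $\A$ is taken to be the algebra of even operators.

Distributions cannot be avoided. For $M=\R$, the integral of $b(|\dd\phi|^2)$ over the level set $\phi^{-1}(0)$ is a local action whenever $b$ is smooth and vanishes near zero. Such singularities disappear at large volume:

\begin{maincorollary}\label{co:ir}
Suppose that $Z$ is finite with unique vacuum. There are smooth densities $\lambda_0,\dots,\lambda_d$, given by natural differential operators in the fields, such that for every closed $X$
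\[
\lim_{t\to0}\;\exp\Big(-\sum_{j=0}^d t^{j-d}\int_X\lambda_j\Big)\cdot Z(X,t^{-2}g,P,\nabla,\phi)=Z'(X,\Phi).
\]
\end{maincorollary}

The anomaly need not be integral, but it is quantized.

\begin{maintheorem}\label{th:rational}
Suppose that $Z$ is finite with unique vacuum. Then the restriction of $[\omega]$ to $BK$ lies in $2\pi\im\cdot H^{d+1}(BK;\Q)$.
\end{maintheorem}

For $d=3$ this says that the central charge and the Hall conductances are rational, as in the arguments of \cite{Vaf88,AM88,NTW85}. Theorem \ref{th:rational} covers all gravitational, gauge and mixed terms in all dimensions.

\subsection{Application to Field Theories over a Manifold}

A \emph{smooth topological field theory over $M$} is a non-zero field theory in which $G$ is trivial and the metric is omitted. This is the setting of \cite{ST11,BEP23,BW21}. Here no finiteness hypothesis is needed and no local action appears.

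\begin{maintheorem}\label{th:overM}
Every smooth topological field theory over $M$ of dimension $d\geq2$ is finite, and it is topological with anomaly $\omega$ for a unique closed form $\omega\in\Omega^{d+1}(M;\A)$. In particular, its amplitudes are invariant under homotopies of rank $d$ that are constant near the boundary.
\end{maintheorem}

So the thin invariance assumed in \cite{BTW04} is a consequence of smoothness and gluing. For highly connected targets we obtain a classification. If $A$ is a finite-dimensional commutative $\C$-algebra, let $\widehat H^{d+1}(M;A^\times)$ be the group of differential characters \cite{CS85}: homomorphisms $h$ from smooth $d$-cycles to $A^\times$ with $h(\partial c)=\exp\int_c\omega$ for some $\omega\in\Omega^{d+1}(M)\otimes A$.

\begin{maintheorem}\label{th:gerbes}
Let $M$ be $(d-1)$-connected. Isomorphism classes of $d$-dimensional smooth topological field theories over $M$ correspond bijectively to isomorphism classes of pairs $(Z_0,h)$. Here $Z_0$ is a non-zero oriented topological field theory, $A=Z_0(S^{d-1})$, and $h\in\widehat H^{d+1}(M;A^\times)$.
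\end{maintheorem}

For $d=2$ such a pair is a commutative Frobenius algebra $A$ together with an $A^\times$-gerbe with connection. By \cite[Theorem A]{Wal16}, the gerbe may be replaced by a fusion bundle with superficial connection over $LM$. Thus \emph{every} two-dimensional smooth topological field theory over a simply connected manifold arises by transgression.

\subsection{Application to Invertible Field Theories}

A theory is \emph{invertible} if its state spaces are lines and its amplitudes are non-zero.

\begin{maintheorem}\label{th:invertible}
Let $Z$ be invertible, and assume that $d$ is odd or $H^1(M;\C)=0$. Then $L$ and $\omega$ in Theorem \ref{th:main} can be chosen such that $\omega$ does not involve the Euler form and
\[
Z'(\partial W)=\varepsilon^{\chi(W)}\exp\int_W\omega
\]
for every compact oriented $(d+1)$-manifold $W$ with a field of product form near the boundary. The sign $\varepsilon=\pm1$ is independent of $W$, and $\varepsilon=1$ if $d$ is even.
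\end{maintheorem}

For $\varepsilon=1$ this is the formula postulated in \cite{YY23}, where it is shown to lead to the Anderson dual of bordism, the group proposed by Freed and Hopkins \cite{FH21}.

\section{Field Theories and their Local Operators}

\subsection{Axioms}

For fixed $P$, the fields on a manifold $U$ are the sections of a fibre bundle. A \emph{variation} of $\Phi$ is a section of its vertical tangent bundle along $\Phi$. A \emph{family} $(\Phi_s)_{s\in S}$ is a smooth section over $S\times U$. If $\tau\colon U\to S$ is smooth, then $\Phi^\tau(x):=\Phi_{\tau(x)}(x)$ is again a field. An \emph{embedding} of manifolds with fields is an orientation-preserving open embedding, with a lift to the bundles, that identifies the fields.

A \emph{hypersurface} is a closed cooriented hypersurface $Y\subset U$ with the germ of a field along it. A \emph{bordism} is a compact $d$-dimensional submanifold $X\subset U$ with cooriented boundary and the germ of a field along $X$. A boundary component is incoming if its coorientation points inward, and outgoing otherwise. A \emph{cylinder} is a bordism diffeomorphic to $[0,1]\times Y$ with one end incoming and the other outgoing. A \emph{ball} is a smoothly embedded closed $d$-ball with outgoing boundary.

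\begin{definition}\label{def:theory}
A \emph{field theory} assigns a complex Hilbert space $Z(Y)$ to each hypersurface and a bounded operator $Z(X,\Phi)\colon Z(\partial_{\mathrm{in}}X)\to Z(\partial_{\mathrm{out}}X)$ to each bordism, such that:
\begin{enumerate}[(Z1)]
\item $Z(Y)$ is the tensor product over the components of $Y$. Isomorphisms of germs act functorially and preserve the amplitudes.
\item If a possibly empty hypersurface $Y$ cuts $X$ into $X_1$ and $X_2$, and is outgoing for $X_1$ and incoming for $X_2$, then $Z(X)$ is the composite of $Z(X_1)$ and $Z(X_2)$ along the factor $Z(Y)$.
\item The matrix coefficients of $Z(X,\Phi_s)$ are smooth for every family that is constant near $\partial X$.
\item Amplitudes of cylinders are injective and have dense image.
\end{enumerate}
\end{definition}

The inner products only serve to fix the topologies. A smooth functor in the sense of \cite{ST11} with finite-dimensional state spaces satisfies (Z4), because short cylinders are close to identities. From now on $Z$ is finite.

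\subsection{The Algebra of Local Operators}

Fix $(U,\Phi)$ and put $A(B):=Z(\partial B)$ for balls $B\subset U$. If $B_1,\dots,B_k$ are disjoint balls in the interior of $B$, the amplitude of their complement is a map
\[
A(B_1)\otimes\dots\otimes A(B_k)\to A(B).
\]
These maps compose associatively by (Z2). For $k=1$ the complement is a cylinder, so the map is an isomorphism by (Z4) and finiteness. Hence the spaces $A(B)$ form a local system $A_\Phi$ on $U$.

For $k=2$ we get a product on $A(B)$. It depends in a locally constant way on the position of two points in $B$. Since $d\geq2$, the space of ordered pairs of distinct points is connected. So the product is independent of all choices and commutative. It is associative, with unit $Z(B,\Phi)$. Thus $A_\Phi$ is a local system of commutative algebras, natural under embeddings.

\begin{lemma}\label{lem:A}
There is a local system $\A$ of algebras on $M$, with an action of $\pi_0G$, and a natural isomorphism $A_\Phi\cong P\times_G\phi^*\A$.
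\end{lemma}

\begin{proof}
Let $V\subset M$ be an open coordinate ball. Consider germs of fields on the trivial bundle at points $x\in\R^d$, with $\phi(x)\in V$. Given two germs at distinct points $x,x'$, choose a field on $\R^d$ with values in $V$ that has both germs, and transport from $x$ to $x'$.

The result does not depend on the chosen field. Indeed, fields with values in $V$ form a convex set. Using a partition of unity, we can make one choice agree with another near the segment $xx'$ by finitely many changes, each supported in a ball that contains neither point. Such a change does not affect the transport, which may be computed along a path avoiding the ball. Fields with three prescribed germs show that these isomorphisms are transitive. So they identify the stalks of all germs with one algebra $\A(V)$. These algebras form a local system on $M$, and $G$ acts on it by constant gauge transformations.

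An isomorphism of germs whose gauge part lies in the identity component of $G$ extends to an automorphism of $\R^d\times G$ that is the identity near a distant point. It therefore respects the identifications. Hence $G$ acts through $\pi_0G$, and the identifications given by charts and local trivializations patch together.
\end{proof}

In particular, for a family of fields the stalks form a local system on $S\times U$. We use its parallel transport without further mention.

\subsection{Insertions}

Let $X$ be connected, with base point $x$. The homology $H_0(X;A_\Phi)$ is the quotient of the stalk $A_x$ by the span of the elements $a-\gamma a$, for $\gamma\in\pi_1(X,x)$. Let $R(X)$ be the quotient of $A_x$ by the \emph{ideal} they generate. If $X$ has several components, let $R(X)$ be the tensor product over them. There is an evident linear map $H_0(X;A_\Phi)\to R(X)$, which we omit from the notation.

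If $X$ is a bordism and $a_1,\dots,a_k$ are local operators at distinct interior points, remove small balls around the points and apply the amplitude of the complement to $a_1\otimes\dots\otimes a_k$. The result is unchanged if we merge two points and multiply the operators. It is also unchanged if we transport one operator along a path, which can always be chosen to avoid the other points. So it depends only on the product $r=a_1\cdots a_k\in R(X)$, and we denote it by $Z(X,\Phi)[r]$. It is linear in $r$, and (Z2) holds with insertions.

\section{The Stress Tensor}

\subsection{Local Actions and Local 1-Forms}

\begin{definition}
A \emph{local action} $L$ assigns an element $L_\Phi(\rho)\in H_0(U;A_\Phi)$ to each $(U,\Phi)$ and each $\rho\in C_c^\infty(U)$. It is linear in $\rho$, natural under embeddings, and smooth along families $(\Phi_s,\rho_s)$ with supports in a fixed compact set. A \emph{local 1-form} $T$ is defined in the same way, with compactly supported variations $\psi$ in place of $\rho$.
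\end{definition}

By naturality, $T_\Phi(\psi)$ depends only on $\Phi$ near the support of $\psi$. A family that is constant outside a compact set turns $T$ into a 1-form on the parameter space. We call $T$ \emph{closed} if all these 1-forms are closed.

There are two basic examples of closed local 1-forms. The variation of a local action is $\delta L(\dot\Phi_t):=\frac{\dd}{\dd t}L_{\Phi_t}(\rho)$, where $\rho=1$ near the support of the family. A closed form $\omega\in\mathcal C^{d+1}$ defines $T_\omega(\dot\Phi_t):=\int_U\iota_{\partial_t}\omega$. To evaluate $\omega$ on a family we use the following connection over $S\times U$. Along $U$ it is given by the Levi-Civita connection and by $\nabla$. Along $S$ it is $\partial_s+\frac12g^{-1}\partial_sg$ on $TU$ and trivial on $P$.

\subsection{The Variation of Amplitudes}

Let $\Phi$ and $\Phi'$ be fields on a ball $B$ that agree near $\partial B$, and let $b$ be an interior point close to $\partial B$. Parallel transport gives two isomorphisms $m_\Phi,m_{\Phi'}\colon A_b\to Z(\partial B)$. We put
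\[
u(\Phi',\Phi):=m_\Phi^{-1}\big(Z(B,\Phi')\big)\in A_b .
\]

\begin{lemma}\label{lem:u}
We have $m_{\Phi'}(a)=m_\Phi(u(\Phi',\Phi)\,a)$. Hence $u$ takes values in units and satisfies $u(\Phi'',\Phi)=u(\Phi'',\Phi')\,u(\Phi',\Phi)$. If $B$ lies in a bordism $X$, the fields agree outside $B$, and $r$ is inserted outside $B$, then
\[
Z(X,\Phi')[r]=Z(X,\Phi)[r\cdot u(\Phi',\Phi)].
\]
\end{lemma}

\begin{proof}
Choose disjoint balls $B_1\ni b$ and $B_2$ in $B$ such that the fields differ only in a compact subset of the interior of $B_2$. Then $m_{\Phi'}(a)$ is the amplitude of $B\setminus(B_1\cup B_2)$ applied to $a\otimes Z(B_2,\Phi')$. This amplitude is the product of $A_\Phi$. So $m_\Phi^{-1}m_{\Phi'}$ is multiplication by a fixed element, and putting $a=1$ shows that this element is $u(\Phi',\Phi)$. The last formula is (Z2), applied to $\partial B$.
\end{proof}

\begin{proposition}\label{prop:T}
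There is a unique closed local 1-form $T$ such that
\begin{equation}\label{eq:variation}
Z(X,\Phi_1)[r]=Z(X,\Phi_0)\Big[r\cdot\exp\int_0^1T_{\Phi_t}(\dot\Phi_t)\,\dd t\Big]
\end{equation}
for all bordisms $X$ and all paths that are constant near $\partial X$.
\end{proposition}

\begin{proof}
Let $\psi$ be supported in the interior of a ball $B$. Choose a path $\Phi_t$ that is constant near $\partial B$, with $\Phi_0=\Phi$ and $\dot\Phi_0=\psi$, and put $T_\Phi(\psi):=\frac{\dd}{\dd t}\big|_0u(\Phi_t,\Phi)$. The derivative exists by (Z3), and \eqref{eq:variation} for $X=B$ forces this definition.

In fibrewise exponential coordinates around $\Phi$, the path is $t\psi+t^2\psi'_t$. The smooth two-parameter family $t\psi+s\psi'_t$ shows that $T_\Phi(\psi)$ depends only on $\psi$. The family $t\psi_1+s\psi_2$ shows that it is linear. By (Z2) the definition is compatible with enlarging $B$. So a partition of unity extends it to all compactly supported $\psi$, naturally under embeddings. To check smoothness along a family near a parameter $s_0$, we may use locality and a cutoff to make the family equal to $\Phi_{s_0}$ near $\partial B$. Then (Z3) applies.

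For a family supported in one ball, Lemma \ref{lem:u} gives $T=u^{-1}\dd u$ with $u=u(\Phi_s,\Phi_{s_0})$. This form is closed because $A_b$ is commutative, and \eqref{eq:variation} holds.

Now let $(\Phi_s)$ be any compactly supported family, with $S$ convex and $s_0\in S$. Choose a partition of unity $\rho_1,\dots,\rho_k$ near its support, so fine that any two of the supports are disjoint or lie in a common ball. Consider the family $\Phi^\tau$ over $S^k$, where
\[
\tau=s_0+\textstyle\sum_i\rho_i\,(s_i-s_0).
\]
Its restriction to the diagonal is the given family. The 1-form it defines on $S^k$ is closed on each coordinate plane: either the family is supported in a ball there, or the two variations have disjoint supports and both mixed derivatives vanish by locality. Hence $T$ is closed. For $S=[0,1]$ we may therefore integrate along edges of the cube $S^k$ instead of its diagonal. Each edge is supported in a ball, so \eqref{eq:variation} follows.
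\end{proof}

\begin{lemma}\label{lem:finite}
All state spaces are finite-dimensional, and all cylinders have invertible amplitudes.
\end{lemma}

\begin{proof}
Given $Y$, there is a cylinder $C=[0,1]\times Y$ with the germ of $Y$ at both ends and with map $\phi(f(t),y)$. Here $f$ is a small 1-periodic function with $f(t)=t$ near $0$. Put $p:=Z(C)$.

The field on $C\cup C\cong C$ is homotopic to the one on $C$, relative to the ends. By \eqref{eq:variation}, composition with $p$ preserves the finite-dimensional space of operators $Z(C)[r]$, which contains $p$. So $p$ is annihilated by a non-zero polynomial. Since $p$ is injective, it is invertible.

On the other hand, cut $C$ at $t=\frac13$ and $t=\frac23$ so that both ends of the middle piece are outgoing. The amplitude of that piece is a vector in a Hilbert tensor product. Approximating it by finite sums shows that $p$ is a norm limit of operators of finite rank. An invertible compact operator acts on a finite-dimensional space. The second claim follows from (Z4).
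\end{proof}

\subsection{Twisting by a Local Action}\label{sec:twist}

The algebra $R(Y)$ of a collar acts on $Z(Y)$ by $r\mapsto Z(C)^{-1}Z(C)[r]$, where $C$ is a short cylinder starting at $Y$. By (Z2), this action agrees with inserting $r$ near $Y$ into any bordism that has $Y$ in its boundary.

A \emph{cutoff} at $Y$ is a smooth function $\kappa$ on an arbitrarily small two-sided collar that is $0$ near the negative end and $1$ near the positive end. We let $(e^LZ)(Y)$ be the space of pairs $(\kappa,v)$ with $v\in Z(Y)$, modulo
\[
(\kappa,v)\sim\big(\kappa',\exp L(\kappa-\kappa')\cdot v\big).
\]
Given a bordism $X$ with cutoffs $\kappa_0$ and $\kappa_1$ at its incoming and outgoing boundary, let $\rho_X$ be equal to $\kappa_0$ and $1-\kappa_1$ on the collars and to $1$ on the rest of $X$. The amplitude of $X$ sends $(\kappa_0,v)$ to $(\kappa_1,Z(X)[\exp L(\rho_X)]v)$. The functions $\rho_X$ add under gluing, so $e^LZ$ is a field theory.

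The maps $a\mapsto(\kappa,\exp L(\rho_B)\cdot a)$ identify the local operators of $Z$ with those of $e^LZ$. Under this identification, $e^LZ$ has the 1-form $T+\delta L$.

\section{The Infrared Expansion}

A local action or local 1-form is \emph{regular} if it is given, in every chart, by the integral of a fixed smooth function of finitely many derivatives of its arguments. For $t>0$, let $T^{(t)}$ and $L^{(t)}$ be obtained from $T$ and $L$ by first replacing $g$ with $t^{-2}g$.

\begin{lemma}\label{lem:expansion}
Every local 1-form has an expansion
\[
T^{(t)}=\sum_{j=0}^dt^{j-d}\,T_j+t\,T'_t,
\]
where the $T_j$ are regular and $T'_t$ is smooth in $t\in[0,1]$, jointly with all other parameters. The same holds for local actions.
\end{lemma}

\begin{proof}
By a partition of unity we may assume that $U=\R^d$, $P$ is trivial, and $\nabla$ has the connection form $a$. The pullback of the rescaled field along $y\mapsto x+ty$ is
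\[
\Phi^{x,t}(y)=\big(g(x+ty),\;t\,a(x+ty),\;\phi(x+ty)\big).
\]
Let $\psi^{x,t}$ be the corresponding variation. The point is that these families are smooth for \emph{all} $t$, including $t=0$.

Choose $\rho\in C_c^\infty(\R^d)$ whose integer translates sum to $1$, and put
\[
F(x,t):=T_{\Phi^{x,t}}(\rho\,\psi^{x,t}).
\]
This is a smooth function, also of any further parameters. By linearity and naturality, $T^{(t)}_\Phi(\psi)$ is the sum of $F(x,t)$ over any translate of the lattice $t\Z^d$. Averaging over the translates gives
\[
T^{(t)}_\Phi(\psi)=t^{-d}\int_{\R^d}F(x,t)\,\dd x .
\]
Now apply Taylor's formula in $t$. The coefficients $T_j$ are natural because they are unique.

To see that they are regular, write $(\Phi^{x,t},\psi^{x,t})=p_t+t^{d+1}q_t$ near the support of $\rho$, where $p_t$ is the Taylor polynomial in $t$. Since $T$ is smooth on the family $p_t+\sigma q_t$, replacing $(\Phi^{x,t},\psi^{x,t})$ by $p_t$ changes $F$ only by $O(t^{d+1})$. And $p_t$ is a smooth family parameterized by $t$ and by the $d$-jets of $\Phi$ and $\psi$ at $x$. The proof for local actions is the same.
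\end{proof}

\begin{proposition}\label{prop:regular}
If $T$ is closed, then $T_d$ is closed and $T=T_d+\delta L$ for a local action $L$.
\end{proposition}

\begin{proof}
Each $T^{(t)}$ is closed, hence so is $T_d$. Define a local action by $\ell_\Phi(\rho):=T_\Phi(2\rho g)$, where only the metric is varied. Let $\Phi_s$ be a compactly supported path, and let $\rho=1$ near its support. Closedness of $T$ on the two-parameter family $(e^{2\sigma\rho}g_s,\nabla_s,\phi_s)$ says that $-t\,\partial_tT^{(t)}=\delta\ell^{(t)}$ at $t=1$. By rescaling, this holds for all $t$.

We insert the expansions of $T$ and $\ell$ and compare coefficients. This gives $(d-j)T_j=\delta\ell_j$ for $j\leq d$, and $\partial_t(tT'_t)=-\delta\ell'_t$. Therefore $T=T_d+\delta L$ with
\[
L:=\sum_{j<d}\frac{\ell_j}{d-j}-\int_0^1\ell'_t\,\dd t .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

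Part (i) is Lemma \ref{lem:finite}. Let $T$ be the 1-form of Proposition \ref{prop:T}. By Proposition \ref{prop:regular} it is a closed regular 1-form plus a variation. By Proposition \ref{prop:natural} in the appendix, a closed regular 1-form is $T_\omega$ plus a variation. Thus
\[
T=T_\omega+\delta L .
\]
The theory $Z':=e^{-L}Z$ has the 1-form $T_\omega$, so \eqref{eq:variation} becomes \eqref{eq:anomaly}. This proves (ii).

If $\omega$ and $\tilde\omega$ both occur in (ii), then $T_{\omega-\tilde\omega}=\delta\tilde L$ for a local action $\tilde L$. The left side is invariant under rescaling of the metric. Taking the coefficient of $t^0$ in Lemma \ref{lem:expansion} gives $T_{\omega-\tilde\omega}=\delta\tilde L_d$ with $\tilde L_d$ regular. So $[\omega]=[\tilde\omega]$ by Proposition \ref{prop:natural}. Conversely, $\beta\in\mathcal C^d$ defines a local action $\int\rho\beta$ with variation $T_{\dd\beta}$, so every representative occurs. This proves (iii). \qed

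\medskip
Corollary \ref{co:ir} follows by expanding $L^{(t)}(1)$. Indeed, $\omega$ vanishes along the path $t^{-2}g$, so $Z'$ is invariant under rescaling. Integration by parts writes each $L_j(\rho)$ as $\int\rho\lambda_j$.

\section{Proof of Theorem \ref{th:rational}}

If $d$ is even, the group in question is zero. So let $d=2m+1$. We restrict the theory to constant maps and to a maximal torus of $G$. This is harmless, because $H^*(BG;\Q)$ injects into the cohomology of the torus. So $M$ is a point and $G$ is a torus. We also replace $Z$ by $Z'$.

We call a closed oriented $2m$-manifold $Y$ with a $G$-bundle \emph{visible} if $Z(Y)\neq0$. This does not depend on the germ of the field, because cylinders are invertible. We show that bundles with visible fibre over surfaces have rational periods, and then that there are enough of them.

\subsection{Bundles over Surfaces}

The following determinant argument goes back to \cite{NTW85,Vaf88}.

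\begin{lemma}\label{lem:det}
Let $E\to S$ be a smooth oriented bundle with fibre $Y$ over a closed connected oriented surface, with a $G$-bundle on $E$. Evaluate $\omega$ on $T_vE\oplus\R$, where $T_vE$ is the vertical tangent bundle. Then $\dim Z(Y)\cdot\int_E\omega\in2\pi\im\Z$.
\end{lemma}

\begin{proof}
Choose a horizontal distribution, a $G$-connection, a metric on $T_vE$, and a metric connection $\nabla^v$ on $T_vE$ that restricts to the Levi-Civita connection on each fibre. A based loop $c$ in $S$ with sitting instants, defined on an interval of any length, gives a cylinder $c^*E$ from $Y$ to itself with tangent bundle $c^*T_vE\oplus\R$. Let $\mathrm{cs}(c)$ be the integral over $c^*E$ of the Chern--Simons form of $\omega$ that leads from $c^*\nabla^v\oplus\dd$ to the Levi-Civita connection. The operators
\[
O(c):=e^{-\mathrm{cs}(c)}Z(c^*E)
\]
are invertible and multiplicative under concatenation.

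A homotopy $H$ from $c_0$ to $c_1$ gives a path of fields on the cylinder. By \eqref{eq:anomaly} and Stokes' theorem, $O(c_1)=\exp\big(\int_{H^*E}\omega(\nabla^v)\big)\,O(c_0)$. So constant loops act as the identity, and reversed loops act by inverse operators. The boundary of a fundamental polygon of $S$ is a product of commutators. Its operator therefore has determinant $1$, and it is also the scalar $\exp(\pm\int_E\omega)$.
\end{proof}

\subsection{Visible Manifolds}

\begin{lemma}\label{lem:visible}
\begin{enumerate}[(a)]
\item The sphere with the trivial bundle is visible. If $Y$ is visible, then so is every closed hypersurface in $(0,1)\times Y$ that separates the two ends.
\item Let $Y=Y_-\cup_\Sigma Y_+$ be visible, and let $f$ be an orientation-preserving automorphism of $\Sigma$ with its $G$-bundle. Then $Y_j:=Y_-\cup_{f^j}Y_+$ is visible for some $j\geq1$.
\end{enumerate}
\end{lemma}

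\begin{proof}
(a) The amplitude of the cylinder is invertible and factors through the state space of the hypersurface.

(b) Let $p$ be the amplitude of a product cylinder on any $Y$. By \eqref{eq:anomaly}, $p^2$ is a multiple of $p$, so $p$ is a non-zero scalar. Cutting $S^1\times Y$ into two bent cylinders shows that $Z(S^1\times Y)$ is the trace of such a $p$. So $Y$ is visible if and only if $Z(S^1\times Y)\neq0$. Let $O$ be the amplitude of the mapping cylinder of $\id\times f$ on $S^1\times\Sigma$. Up to a non-zero factor, $Z(S^1\times Y_j)=w(O^jv)$, where $v$ and $w$ are the amplitudes of $S^1\times Y_\mp$. This number is non-zero for $j=0$. Since $O$ is invertible, the identity is a linear combination of its positive powers.
\end{proof}

The space $B\SO\times BG$ is an H-space. Its rational homology in degree $2m+2$ is spanned by the images of products of spheres $\Pi=S^{a_1}\times\dots\times S^{a_r}$ under sums $x_1+\dots+x_r$. Here each $x_i$ is either a $G$-bundle over $S^2$, or an oriented vector bundle of rank $a_i$ over $S^{a_i}$ with $4\mid a_i$. Replacing the $x_i$ by non-zero multiples multiplies the homology class by a non-zero integer.

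\begin{lemma}\label{lem:thick}
There are non-zero integers $j_i$ and a compact $d$-manifold $N$ with a $G$-bundle, built from handles of index at most $m$, such that $\partial N$ is visible and the following holds. The manifold $N$ is homotopy equivalent to the $m$-skeleton $\Pi^{(m)}$, and its stable tangent bundle and $G$-bundle are given by $\xi:=\sum j_ix_i$.
\end{lemma}

\begin{proof}
We add one sphere at a time, starting with a ball. Suppose that $N$ has been found for a product $\Pi$, and consider $\Pi\times S^a$ with a further class $x$. If $a>m$, nothing changes. Otherwise the new $m$-skeleton is $\Pi^{(m)}\cup(D^a\times\Pi^{(m-a)})$, attached by the projection.

Let $Q$ be a compact manifold of dimension $2(m-a)+1$, built from handles of index at most $m-a$, that is homotopy equivalent to $\Pi^{(m-a)}$ and has the stable tangent bundle of $N$. It exists because in this range all attaching spheres embed and all stable framings are realized. The inclusion $\partial N\to N$ is $m$-connected. By Hirsch's immersion theorem and general position, $Q\times D^{2a-1}$ embeds in $\partial N$ in the homotopy class of $\Pi^{(m-a)}\subset\Pi^{(m)}$.

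Write $D^{2a-1}=D^{a-1}\times D^a$ and attach an outer collar to $N$. Thickening a hemisphere in $D^a\times[0,1]$ gives a copy of $D^a\times(Q\times D^a)$ inside the collar, which meets $N$ in $S^{a-1}\times(Q\times D^a)$. Its union with $N$ has the required homotopy type, and its bundles are pulled back from $\Pi$. Its boundary is visible by Lemma \ref{lem:visible} (a).

Let $\gamma$ be a clutching function for $x$. We reglue the new piece by
\[
(z,q,w)\mapsto(z,q,\gamma(z)^jw),\qquad z\in S^{a-1},\ q\in Q,\ w\in D^a,
\]
or by the gauge transformation $\gamma(z)^j$ if $x$ is a $G$-bundle. This adds $\pm jx$ to the bundles. On the boundary it is a regluing along $S^{a-1}\times\partial(Q\times D^a)$. By Lemma \ref{lem:visible} (b) the result is visible for some $j\geq1$.
\end{proof}

\subsection{Conclusion of the Proof}

Suppose $m\geq3$, and put $Y:=\partial N$. Factor $\xi$ as $\Pi^{(m)}\to\mathcal B_1\to B\SO\times BG$, where the first map is $m$-connected and the fibre of the second has no homotopy in degrees $\geq m$. By obstruction theory the first map extends to a lift of $\xi$ over $\Pi$.

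Let $\mathcal B$ be the pullback of $\mathcal B_1$ to $B\SO(2m)\times BG$. In the relevant degrees the fibre of $\mathcal B\to\mathcal B_1$ is rationally $S^{2m}$, and its class extends to $\mathcal B$ as half the Euler class. So $\xi_*[\Pi]$ lifts to $H_{2m+2}(\mathcal B;\Q)$. Moreover, $Y$ is simply connected and its tangent bundle has an $m$-connected lift to $\mathcal B$.

We now use the theorem of Galatius and Randal-Williams \cite{GRW17,GRW18}. For such $Y$ and large $k$, the moduli space of $Y\#k(S^m\times S^m)$ with $\mathcal B$-structure has the second homology of a component of $\Omega^\infty MT\mathcal B$. By the Thom isomorphism, $\pi_2(MT\mathcal B)\otimes\Q=H_{2m+2}(\mathcal B;\Q)$. Hence a non-zero multiple of $\xi_*[\Pi]$ is represented by a bundle over a surface with fibre $Y\#k(S^m\times S^m)$. This fibre is visible by Lemma \ref{lem:visible} (a). By Lemma \ref{lem:det}, $\omega$ takes a value in $2\pi\im\Q$ on $\xi_*[\Pi]$. These classes span, so the theorem follows.

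For $m=1$, the homology is spanned by a surface bundle over a surface with non-zero signature \cite{Ati69}, and by the bundles $T^2\times T^2\to T^2$ with Chern class $n\,\dd x\wedge\dd s+n'\,\dd y\wedge\dd t$. Here $n,n'\in\pi_1G$, and $x,y$ are the fibre coordinates. The fibres carry trivial $G$-bundles and are visible by (a). For $m=2$, take the products of these bundles with $S^2$, equipped with a $G$-bundle. By (a) and (b) the fibres are visible after that $G$-bundle is replaced by a multiple. \qed

\section{Proofs of Theorems \ref{th:overM}, \ref{th:gerbes} and \ref{th:invertible}}

\subsection{Theories over a Manifold}

\begin{proof}[Proof of Theorem \ref{th:overM}]
A cylinder on $S^{d-1}$ with a constant map has an idempotent amplitude, which is the identity by (Z4). It is compact, as in Lemma \ref{lem:finite}. So this sphere has a finite-dimensional state space. It is joined by a cylinder to the boundary of any ball, so $Z$ is finite.

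Since $Z$ does not depend on a metric, $T^{(t)}=T$. Hence $T=T_d$ is regular. After integration by parts we have $T_\phi(\psi)=\int E_a\psi^a\,\dd x^1\cdots\dd x^d$ in charts, where $E_a$ is a smooth function of a finite jet of $\phi$. Under $\mathrm{GL}^+(d)$ it transforms with the determinant.

Invariance under dilations implies that $E_a$ is a polynomial in the derivatives of $\phi$ with $d$ derivative indices in each monomial. By the first fundamental theorem for $\mathrm{SL}(d)$, it is alternating in these indices. So only first derivatives occur, and
\[
T_\phi(\psi)=\int\phi^*\omega(\psi;\,\cdot\,,\dots,\cdot\,)
\]
for a tensor $\omega$ on $M$ that is alternating in its last $d$ arguments. By (Z1), $T$ vanishes on $\psi=\dd\phi(v)$ for compactly supported vector fields $v$. Hence $\omega$ is alternating in all arguments. Closedness of $T$ says that $\int\phi^*\iota_{\psi_2}\iota_{\psi_1}\dd\omega=0$ for all $\phi,\psi_1,\psi_2$, so $\dd\omega=0$. Clearly $T$ determines $\omega$. Finally, $\omega$ pulls back to zero along a homotopy of rank $d$.
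\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gerbes}]
Fix $m_0\in M$. A \emph{filling} of a hypersurface $Y$ is a cylinder $c$ from the constant germ $m_0$ to the germ on $Y$. Fillings exist because $M$ is $(d-1)$-connected.

Given $(Z_0,h)$, we define a theory $Z_0\otimes h$. For connected $Y$ its state space consists of pairs $(c,v)$ with $v\in Z_0(Y)$, modulo $(c,v)\sim(c',h(c-c')v)$. For a connected bordism $X$ with fillings $c_0$ and $c_1$ of its boundaries, the amplitude is
\[
(c_0,v)\mapsto\big(c_1,\;Z_0(X)[h(c_0+\phi(X)-c_1)]\,v\big).
\]
The axioms hold because $h$ is a smooth homomorphism.

Conversely, let $Z$ be given, and let $Z_0$ be its restriction to the constant map $m_0$. The local system $\A$ is constant with fibre $A$. For a map $f\colon D^d\to M$ that equals $m_0$ near the boundary, put $h(f):=u(f,m_0)\in A^\times$. This is multiplicative under juxtaposition. By Theorem \ref{th:overM} it changes by $\exp\int\omega$ along a homotopy. In particular $\exp\int\omega=1$ on $(d+1)$-spheres.

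By the Hurewicz theorem, $\pi_dM\cong H_d(M)$ and $\pi_{d+1}M\to H_{d+1}(M)$ is onto. So every $d$-cycle can be written as $f+\partial c$, and $h(f+\partial c):=h(f)\exp\int_c\omega$ is a well-defined differential character.

Let $X$ be connected, and let $\phi$ equal $m_0$ near $\partial X$. Then $\phi$ is homotopic, relative to the boundary, to a map that is constant outside a ball. By Theorem \ref{th:overM} and Lemma \ref{lem:u},
\[
Z(X,\phi)=Z_0(X)[h(\phi(X))].
\]
For general $\phi$, let $\bar c_1$ be a cylinder from the outgoing germ to the constant one. Apply this formula to $c_0\cup X\cup\bar c_1$ and to $c_1\cup\bar c_1$, and divide. It follows that $(c,v)\mapsto Z(c)v$ is an isomorphism $Z_0\otimes h\cong Z$. Applied to $Z_0\otimes h$, our construction returns $(Z_0,h)$.
\end{proof}

\subsection{Invertible Theories}

\begin{proof}[Proof of Theorem \ref{th:invertible}]
We adapt the Morse-theoretic argument used for topological theories in \cite{Yon19}. The Euler form can occur in degree $d+1$ only if $d$ is even, multiplied by a closed 1-form on $M$. So we may choose $\omega$ without it, and $\omega$ is then defined on $(d+1)$-manifolds. For a bordism $W$ from $X_0$ to $X_1$, put
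\[
c(W):=Z'(X_1)\,Z'(X_0)^{-1}\exp\Big(-\int_W\omega\Big).
\]
This is multiplicative under composition. By \eqref{eq:anomaly} and Stokes' theorem it equals $1$ on cylinders and is invariant under homotopies of the field on $W$.

Let $W$ be the trace of a surgery of index $k$. The handle is contractible. So after a homotopy, the field is a fixed standard one on the handle and a product on the rest. By (Z2), $Z'(X_1)/Z'(X_0)$ is then the ratio of the amplitudes of $D^k\times S^{d-k}$ and $S^{k-1}\times D^{d-k+1}$, in the line of their common boundary. The product part does not contribute to $\int\omega$. So $c(W)=c_k$ depends only on $k$.

A cancelling pair of handles gives $c_kc_{k+1}=1$. Hence $Z'(\partial W)=c_0^{\chi(W)}\exp\int_W\omega$. If $d$ is odd, $W=S^{d+1}$ gives $c_0^2=1$. If $d$ is even, then $\chi(\partial W)=2\chi(W)$. The Euler density is a local action with zero variation, and twisting by a multiple of it makes $c_0=1$.
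\end{proof}

\appendix

\section{Natural Differential Forms}

Let $J$ be the space of infinite jets of fields on the trivial bundle over $\R^d$. Let $\Gamma$ be the pseudogroup of orientation-preserving local automorphisms of $\R^d\times G$. We denote by $\N$ the complex of $\Gamma$-invariant $\A$-valued differential forms of finite order on $J$.

Such a form can be evaluated on any family over $S\times U$. We write $\N^{p,q}$ for the forms of degree $p$ along $U$ and degree $q$ along $S$, and $\dd=\dd_H+\delta$. An element of $\N^{p,q}$ is a natural $p$-form that depends on $q$ variations through an alternating multilinear differential operator. By integration by parts, the regular local actions are the integrals of elements of $\N^{d,0}$, and the regular local 1-forms are the integrals of elements of $\N^{d,1}$.

The first lemma is an invariant version of the exactness theorem of Takens \cite{Tak79}.

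\begin{lemma}\label{lem:rows}
Let $\eta\in\N^{p,q}$ with $q\geq1$. If $p<d$, assume $\dd_H\eta=0$. If $p=d$, assume that $\eta$ integrates to zero on compactly supported variations. Then $\eta\in\dd_H\N^{p-1,q}$.
\end{lemma}

\begin{proof}
We use induction on the total order $k$ of $\eta$ in the variations. The leading symbol $\sigma$ is a natural polynomial of degree $k$ in covectors $\xi_1,\dots,\xi_q$. The symbol of $\dd_H$ is the wedge product with $\xi:=\xi_1+\dots+\xi_q$. If $p<d$, then $\xi\wedge\sigma=0$. If $p=d$, testing with oscillating variations shows that $\sigma$ vanishes where $\xi=0$.

Use $\xi$ and the differences $\xi_a-\xi_b$ as variables. The anticommutator of $\xi\wedge{}$ with $\sum_i\iota_{e_i}\partial/\partial\xi^i$ is the degree in $\xi$ plus $d-p$. So in both cases $\sigma=\xi\wedge\sigma'$, with $\sigma'$ natural and of degree $k-1$. Replace the covectors in $\sigma'$ by covariant derivatives, using the Levi-Civita connection, $\nabla$, and a fixed connection on $TM$. This gives $\eta'\in\N^{p-1,q}$ such that $\eta-\dd_H\eta'$ has order less than $k$.
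\end{proof}

\begin{lemma}\label{lem:gf}
The Chern--Weil map $\mathcal C\to\N$ induces an isomorphism in cohomology in degrees at most $2d$.
\end{lemma}

\begin{proof}
Let $\mathcal P\to\R^d$ be the bundle of infinite jets at the origin of elements of $\Gamma$, and let $\mathcal G$ be its structure group. The invariant forms on $\mathcal P$ are the continuous cochains $C^*(\mathfrak w)$ of the Lie algebra $\mathfrak w=W_d\ltimes\mathfrak g[[x]]$ of formal vector fields and formal gauge transformations.

Let $J_0$ be the fibre of $J$ over the origin. The projection
\[
\mathcal P\times_KJ_0\to\mathcal P\times_{\mathcal G}J_0=J
\]
has a $\Gamma$-invariant section, given by normal coordinates and the radial gauge. Its fibre $\mathcal G/K$ contracts $K$-equivariantly, by dilations and polar decomposition. So $\N$ is homotopy equivalent to the complex of invariant forms on $\mathcal P\times_KJ_0$. This is the $K$-basic part of $C^*(\mathfrak w)\otimes\Omega(J_0;\A)$.

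The space $J_0$ retracts $K$-equivariantly onto $M$: use the family $\Phi^{0,t}$ of Lemma \ref{lem:expansion}, and then move the constant metric linearly to the Euclidean one. Hence, with $K_0$ the identity component of $K$,
\[
H^*(\N)\cong\big(H^*(\mathfrak w,K_0)\otimes H^*(M;\A)\big)^{\pi_0G}.
\]

By the theorem of Gelfand and Fuks \cite{GF70}, extended to $\mathfrak w$ by Khoroshkin \cite{Kho07}, $C^*(\mathfrak w)$ is quasi-isomorphic to the Weil algebra of $\mathfrak{gl}_d\oplus\mathfrak g$ modulo the polynomials of degree greater than $d$ in the curvature. So $H^k(\mathfrak w)=0$ for $0<k\leq2d$. By Cartan's comparison theorem \cite[Chapter 4]{GS99}, the Chern--Weil map of an invariant connection on $\mathcal P\to\mathcal P/K_0$ identifies $H^*(\mathfrak w,K_0)$ with $\mathrm{Sym}(\mathfrak k^*)^{K_0}$ in these degrees. Over the section, this connection and ours are invariant connections on the same $K$-bundle. So they induce the same map in cohomology.
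\end{proof}

\begin{proposition}\label{prop:natural}
Every closed regular local 1-form equals $T_\omega+\delta L$, with $\omega\in\mathcal C^{d+1}$ closed and $L$ regular. If $T_\omega=\delta L$ with $L$ regular, then $[\omega]=0$.
\end{proposition}

\begin{proof}
Let the 1-form be the integral of $\tau_1\in\N^{d,1}$. Closedness says that $\delta\tau_1$ integrates to zero. By Lemma \ref{lem:rows} we find successively $\tau_q\in\N^{d+1-q,q}$ with $\delta\tau_q=-\dd_H\tau_{q+1}$, ending with $\delta\tau_{d+1}=0$. The sum of the $\tau_q$ is a closed form of degree $d+1\leq2d$. By Lemma \ref{lem:gf} it equals $\omega+\dd\lambda$. Integrating the components in $\N^{d,1}$ gives the first claim, with $L$ the integral of $\lambda^{d,0}$.

Now suppose $T_\omega=\delta L$, where $L$ is the integral of $\lambda\in\N^{d,0}$. The form $\omega-\dd\lambda$ is closed, and its component in $\N^{d,1}$ integrates to zero. By Lemma \ref{lem:rows} its components can be removed one after the other by exact forms. So $\omega$ is exact in $\N$, and $[\omega]=0$ by Lemma \ref{lem:gf}.
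\end{proof}

\end{document}
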